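\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{s}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
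\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Binary forms in quaternary forms]{Representations of binary by quaternary quadratic forms: a proof by isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Wieser and Yang proved a local-global principle for primitive representations of binary by quaternary quadratic forms, under splitting conditions at two primes.
We give a short proof of their theorem and of their lower bound for representation numbers, with an explicit constant.
The measure classification of Einsiedler and Lindenstrauss remains the main input.
An elementary isolation argument, which plays the two primes against each other, replaces the determinant method, subconvexity and effective equidistribution.
No local densities are computed.
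\end{abstract}
\maketitle

\section{Introduction}

Let $q$ and $Q$ be positive definite quadratic forms with integer coefficients, in $m$ and $n>m$ variables.
The form $Q$ \emph{primitively represents} $q$ if $q=Q\circ\iota$ for a linear map $\iota$ from $\Z^m$ onto a direct summand of $\Z^n$.
Let $\disc(q)$ be the determinant of the half-integral matrix of $q$, and $\min(q)$ its least value on $\Z^m\setminus\{0\}$.

When $\min(q)$ is large in terms of $Q$, local conditions should decide whether such a map exists.
After work of Hsia, Kitaoka and Kneser \cite{HKK} and of Ellenberg and Venkatesh \cite{EV}, this was proved for $n-m\geq3$ by Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}.
In codimension two one has to assume a representation by the spin genus.
The case $(m,n)=(1,3)$ is a theorem of Duke and Schulze-Pillot \cite{DSP}.
For $(m,n)=(2,4)$, Kim, Wieser and Yang obtained the following.

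\begin{theorem}[{\cite[Thm.~1.2]{KWY}}]\label{thm:main}
Given distinct odd primes $p_1,p_2$ and a positive definite integral quaternary form $Q$, there is a constant $C$ for which the following holds.
Suppose that $q$ is a primitive integral binary form, that $-\disc(q)\disc(Q)$ is a non-zero square modulo $p_1$ and $p_2$, and that $\min(q)\geq C$.
If some form in the spin genus of $Q$ primitively represents $q$, then so does $Q$.
\end{theorem}

Let $r(q,Q)$ count primitive representations.
Summing over the proper classes $Q'$ in the spin genus, put
\[
\omega=\sum_{Q'}\frac1{|\SO_{Q'}(\Z)|},\qquad
r(q,\spn(Q))=\frac1\omega\sum_{Q'}\frac{r(q,Q')}{|\SO_{Q'}(\Z)|}.
\]
Theorem~\ref{thm:main} follows from the next statement, which is \cite[Thm.~1.3]{KWY} with an explicit value of the absolute constant.

\begin{theorem}\label{thm:main2}
Fix $p_1,p_2,Q$. As $\min(q)\to\infty$ among the forms $q$ of Theorem~\ref{thm:main},
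\[
r(q,Q)\geq\big(10^{-5}+o(1)\big)\,r(q,\spn(Q)).
\]
\end{theorem}

The purpose of this article is to give a simpler proof of both theorems.

We keep the framework of \cite{KWY}, which builds on Linnik's ergodic method \cite{Linnik,ELMV,Wieser}.
Representations give rise to measures on torus orbits.
By theorems of Einsiedler and Lindenstrauss \cite{ELjoin,ELnonmax}, an ergodic component of a limit of these measures is the Haar measure, or lives on an intermediate orbit and has half the maximal entropy, or has no entropy.
Kim, Wieser and Yang show that the limit has \emph{more} than half the maximal entropy.
For this they use the Siegel mass formula and the determinant method, and they need $\min(q)$ to exceed a power of $\disc(q)$.
They treat the remaining forms by subconvexity and effective equidistribution of semisimple periods.

Here we use only the much easier fact that the entropy is \emph{at least} half the maximum, and we treat all $q$ at once.
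The idea is as follows.
A representation determines a family of lattices indexed by $\Z^2$, with one direction for each prime.
On an intermediate orbit, some short vector $v$ belongs to every lattice of the family.
When $\min(q)$ is large, $v$ belongs only to the lattices in a finite rectangle.
Just beyond the longer side of this rectangle, a moderate multiple of $v$ still survives along whole rows.
If nearly all the mass were close to intermediate orbits, those rows would carry other short vectors as well.
Carrying one vector halves the entropy of a row, and carrying a second halves it again.
The total entropy would thus drop below one half.

The non-strict entropy bound appears in \cite[\S5]{KWY}, and our proof of it borrows their matrix of inner products, their determinant identity and their use of a norm equation.
We shorten it by averaging over a class group, which removes the need for the mass formula.
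Using a second commuting element to push an orbit away from a closed orbit is the principle of the isolation theorems of Cassels and Swinnerton-Dyer \cite{CSD} and of Lindenstrauss and Weiss \cite{LW}.
We count paths of lattices in the spirit of \cite{EMV}, and cut them into pieces as in the covering arguments of Ornstein and Weiss \cite{OW}.
Apart from \cite{ELjoin,ELnonmax}, the inputs are classical; the deepest is Siegel's class number bound.

\begin{remark}[Mixing conjecture]
For square $\disc(Q)$ the problem is close to the mixing conjecture of Michel and Venkatesh.
There Khayutin \cite{Khayutin} excluded intermediate orbits by a sieve, under a hypothesis on exceptional zeros.
A recent preprint of K.-S.~Kim \cite{Kim} treats that conjecture using a zero-free half-plane for Dirichlet $L$-functions and a count built on \cite[\S\S5--6]{KWY}.
We use neither result.
Like \cite{KWY}, we obtain a Haar component and not equidistribution.
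\end{remark}

\subsection{Structure of the article}
\begin{itemize}
\item In \S\ref{sec:translation}, Theorem~\ref{thm:main2} is reduced to the existence of a Haar component.
\item In \S\ref{sec:rigidity}, that component is obtained from measure rigidity, an entropy bound and an isolation estimate.
\item In \S\ref{sec:linnik}, we prove the entropy bound.
\item In \S\ref{sec:isolation}, we prove the isolation estimate.
\end{itemize}

\subsection{Some notation}
Implied constants and $o(1)$ terms may depend on $Q,p_1,p_2$.
We write $H$ for Shannon entropy and $h$ for Kolmogorov--Sinai entropy.
The \emph{content} of an integral form is the greatest common divisor of its values.

\section{Translation into toral packets}\label{sec:translation}

\subsection{General notation}
Put $V=\Q^4$, $L=\Z^4$ and $\langle v,w\rangle=Q(v+w)-Q(v)-Q(w)$.
Gram matrices and determinants of lattices always refer to this normalization of the bilinear form.
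Thus $L$ has determinant $\Delta=16\disc(Q)$, and the Gram matrix $\sq$ of $q$ has determinant $D=4\disc(q)\geq3\min(q)^2$.
From now on $q$ is primitive and reduced, and $-D\Delta$ is a non-zero square modulo $p_1$ and $p_2$.

The group $\G=\Spin(V)$ acts on $V$, and $\G(\A)$ acts on lattices through their completions.
The spin genus consists of the lattices $\gamma gL$ with $\gamma\in\SO(V)$ and $g\in\G(\A)$.
If $\Delta$ is not a square, $\G$ is a $\Q$-almost simple form of $\SL_2\times\SL_2$.
If $\Delta$ is a square, $V$ is a definite quaternion algebra, $Q$ is a multiple of its norm, and $\G=\G_1\times\G_2$, where the factors are the norm one group acting on the left and on the right.

Let $S=\{\infty,p_1,p_2\}$.
Let $K$ be a compact open subgroup of the adelic points of $\G$ away from $S$ that fixes $L$; if $\Delta$ is a square, take $K=K_1\times K_2$.
By strong approximation,
\[
X=\G(\Q)\backslash\G(\A)/K=\Gamma\backslash\G(\Q_S)
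\]
for a cocompact arithmetic lattice $\Gamma$.
We write $[g]$ for the point defined by $g$, and $\mu_X$ for the Haar probability measure.

For $p\in\{p_1,p_2\}$ the lattice $L_p$ is unimodular. Fix a splitting
\[
L_p=(\Z_pe_p^+\oplus\Z_pe_p^-)\perp F_p,\qquad Q(e_p^\pm)=0,\quad\langle e_p^+,e_p^-\rangle=1.
\]
The spin group of the first summand is $\mathbb{G}_m$. Its element $p$ is an element $a_p\in\G(\Q_p)$ that fixes $F_p$ pointwise and satisfies $a_pe_p^\pm=p^{\pm2}e_p^\pm$.
The group $A=\langle a_{p_1},a_{p_2}\rangle\simeq\Z^2$ acts on $X$ on the right.

\subsection{Packets}
Let $\iota$ be a primitive representation of $q$ by a lattice $gL$, where $g\in\G(\A)$.
Put $W=\iota(\Q^2)$, $U=W^\perp$ and $\T=\Spin(U)<\G$.
Then $\iota$ is a primitive representation by $tgL$ for every $t\in\T(\A)$.

For $p\in\{p_1,p_2\}$, the lattice $\iota(\Z_p^2)$ splits off $(gL)_p$, and its complement is a hyperbolic plane because $-D\Delta$ is a unit square.
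We may therefore modify $g_p$, without changing $gL$, so that
\begin{equation}\label{eq:aligned}
g_pe_p^+,\ g_pe_p^-\in U_p .
\end{equation}
Indeed, Witt's theorem for unimodular $\Z_p$-lattices gives a suitable element of $\SO(L_p)$.
Its spinor norm is a unit, which can be cancelled by a map $e_p^\pm\mapsto\lambda^{\pm1}e_p^\pm$ with $\lambda\in\Z_p^\times$.

Given \eqref{eq:aligned}, the \emph{packet} is the set of points $[tg]$ with $t\in\T(\A)$.
The \emph{packet measure} is the law of $[tg]$ for Haar random $t\in\T(\Q)\backslash\T(\A)$.
It is $A$-invariant, since $gAg^{-1}\subset\T(\A)$.

\begin{theorem}\label{thm:haar}
Let $\mu_i$ be packet measures for forms $q_i$ with $\min(q_i)\to\infty$.
If $\mu_i\to\mu$ in the weak$^*$ topology, then $\mu\geq10^{-5}\mu_X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main2} assuming Theorem~\ref{thm:haar}]
This is the usual deduction, cf.~\cite{EV,ELMW}.
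Consider the $\SO(V)$-classes of pairs $(L',\iota)$, with $L'$ in the spin genus and $\iota$ a primitive representation of $q$ by $L'$.
Weight each class by the inverse order of its stabilizer.
The total weight is $\omega\,r(q,\spn(Q))$, and the classes with $L'\in\SO(V)L$ have weight $r(q,Q)/|\SO(L)|$.

The families $\{(tgL,\iota):t\in\T(\A)\}$ partition these classes.
As $\SO(U)$ is commutative, the weight is constant on each family, and a random $t$ selects a uniformly distributed class in it.
Hence
\[
\frac1{\omega|\SO(L)|}\cdot\frac{r(q,Q)}{r(q,\spn(Q))}
\]
is an average of packet measures of the open and closed set $X_Q=\{[g]:gL\in\SO(V)L\}$.

It remains to see that $\mu_X(X_Q)=(\omega|\SO(L)|)^{-1}$.
Push the Haar measure of $\G(\Q)\backslash\G(\A)$ to $\SO(V)\backslash\SO(V\otimes\A)$ and average it over the adelic stabilizer of $L$.
The image of $\G(\A)$ is normal, so the result is the invariant measure on an orbit of an open subgroup.
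It therefore gives each class $L'$ in the spin genus a mass proportional to $|\SO(L')|^{-1}$.
\end{proof}

\section{Measure rigidity and reduction to two estimates}\label{sec:rigidity}

For the rest of the article, $\mu_i\to\mu$ is as in Theorem~\ref{thm:haar}.
The letter $p$ denotes either of $p_1,p_2$, and
\[
a=a_p,\qquad\theta=p^2,\qquad n_i=\min\{n:\theta^n\geq\sqrt{D_i}\}.
\]

\subsection{The estimates}
A \emph{path} of length $n$ is a sequence of lattices of the form $(gL,gaL,\dots,ga^nL)$ with $g\in\G(\A)$.
For $x=[g]$, let $\sigma_n(x)$ be the $\G(\Q)$-orbit of this path.
The function $\sigma_n$ is locally constant on $X$, so it takes finitely many values.

\begin{proposition}[Linnik-type basic lemma]\label{prop:linnik}
For either prime,
\[
H_{\mu_i}(\sigma_{n_i})\geq(1-o(1))\,n_i\log\theta .
\]
\end{proposition}

For $N,k\geq1$, let $E_{N,k}$ be the set of points $[g]$ admitting a \emph{witness}: a vector $v\in V$ with $0<Q(v)\leq N$ that is a primitive vector of each of the lattices
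\[
ga_{p_1}^{j_1}a_{p_2}^{j_2}L,\qquad|j_1|,|j_2|\leq k.
\]
This set is open and closed. Put $E_N=\bigcap_kE_{N,k}$.

\begin{proposition}[Isolation]\label{prop:isolation}
For every $N$ we have $\mu(E_N)\leq1-2\cdot10^{-5}$.
\end{proposition}

In the reducible case we also need a form of Linnik's theorem, proved in \S\ref{sec:reducible}.

\begin{lemma}\label{lem:marginals}
If $\Delta$ is a square, then $\mu$ projects to the Haar measure on both factors of $X$.
\end{lemma}

Proposition~\ref{prop:linnik} passes to the limit in the standard way.

\begin{cor}\label{cor:entropy}
We have $h_\mu(a)\geq\log\theta$.
\end{cor}

\begin{proof}
Let $\Omega<\G(\Q_S)$ be a compact open subgroup such that $\Omega$ and $a\Omega a^{-1}$ fix $L$ and act trivially on $L_p/pL_p$.
Let $\mathcal P$ be the finite partition of $X$ into $\Omega$-orbits, and $\mathcal P_0^n$ its refinement over the times $0,\dots,n$.
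Suppose that $g'a^j\in\gamma_jga^j\Omega$ for $0\leq j\leq n$, with $g,g'\in\G(\Q_S)$ and $\gamma_j\in\Gamma$.
Then $\gamma_j^{-1}\gamma_{j+1}$ is an automorphism of the definite lattice $ga^jL$ that is trivial modulo $p$.
By Minkowski's lemma it acts trivially on $V$.
So $\mathcal P_0^n$ determines $\sigma_n$, and subadditivity gives
\[
H_{\mu_i}(\sigma_{n_i})\leq\Big\lceil\frac{n_i+1}m\Big\rceil H_{\mu_i}(\mathcal P_0^{m-1}).
\]
Divide by $n_i$, let $i\to\infty$, and then let $m\to\infty$.
\end{proof}

\subsection{Measure classification}
A diagonalizable subgroup is of \emph{class $\mathcal A'$} if its real eigenvalues are positive and, at each prime in $S$, its eigenvalues are powers of a single element of absolute value different from $1$.
Our group $A$ has this property.

\begin{theorem}[{\cite[Thm.~1.3]{ELnonmax}, \cite[Thm.~1.4 and the remark after it]{ELjoin}}]\label{thm:EL}
Let $\Gamma\backslash\mathbf M(\Q_S)$ be a compact arithmetic quotient of a semisimple $\Q$-group.
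Let $A\simeq\Z^2$ be a closed subgroup of class $\mathcal A'$, and let $\nu$ be an $A$-invariant ergodic probability measure.
Assume one of the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\mathbf M$ is a $\Q$-almost simple form of $\SL_2$ or $\SL_2\times\SL_2$, and some element of $A$ has positive entropy for $\nu$.
\item $\mathbf M=\mathbf M_1\times\mathbf M_2$ with $\Q$-almost simple factors, and $\Gamma=\Gamma_1\times\Gamma_2$.
For $j=1,2$, the map $A\to\mathbf M_j(\Q_S)$ is proper, the unipotent elements generate a group acting ergodically on $\Gamma_j\backslash\mathbf M_j(\Q_S)$, and $\nu$ projects to the Haar measure there.
\end{enumerate}
Then $\nu$ is the uniform measure on an orbit $\Gamma Jg$, where $J$ has finite index in $\mathbf J(\Q_S)$ for a semisimple $\Q$-subgroup $\mathbf J$.
In case \textnormal{(b)}, $\mathbf J$ maps onto both factors.
\end{theorem}

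The entropy of $a$ for such a measure is $\sum\log^+|\lambda|_p$, summed over the eigenvalues of $\Ad(a)$ on the $p$-adic Lie algebra of $g^{-1}Jg$; see \cite[\S7]{ELpisa}.
In particular $h_{\mu_X}(a)=2\log\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:haar} assuming Propositions~\ref{prop:linnik}, \ref{prop:isolation} and Lemma~\ref{lem:marginals}]
Let $\nu$ be a typical $A$-ergodic component of $\mu$, and suppose $h_\nu(a)>0$.
If $\Delta$ is not a square, Theorem~\ref{thm:EL}(a) applies.
If $\Delta$ is a square, then $A$ and the unipotent elements act ergodically on both factors of $X$, by strong approximation and the Mautner phenomenon.
So $\nu$ has Haar marginals by Lemma~\ref{lem:marginals}, and (b) applies.

In both cases the Lie algebra $\mathfrak j$ of $\mathbf J$ is not contained in a factor of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
It is therefore the whole algebra or, over $\overline\Q$, the graph of an isomorphism.
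In the first case $\nu=\mu_X$, since $\G(\Q_S)$ has no proper subgroup of finite index.

In the second case $\mathfrak j$ is conjugate to the diagonal, so it annihilates a unique line of $V\otimes\overline\Q$.
By uniqueness this line is rational; let $v$ be a primitive vector of $gL$ on it.
Both $J$ and $gAg^{-1}$ normalize $\mathfrak j$, the latter because $\nu$ is $A$-invariant.
So at each place they preserve the line, and act on $v$ by signs.
As $-1$ is not an eigenvalue of $a_p$, we get $g_p^{-1}v\in F_p$ for both primes.
Hence $\nu(E_{Q(v)})=1$.
Moreover $\Ad(gag^{-1})$ has eigenvalues $1,\theta,\theta^{-1}$ on $\mathfrak j_p=\mathfrak{so}(v^\perp)_p$, so $h_\nu(a)=\log\theta$.

Let $w_1$ and $w_2$ be the total weights of the components of these two kinds.
Corollary~\ref{cor:entropy} gives $2w_1+w_2\geq1$.
The sets $E_N$ increase with $N$, so Proposition~\ref{prop:isolation} gives $w_2\leq1-2\cdot10^{-5}$.
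Thus $w_1\geq10^{-5}$.
\end{proof}

\section{The Linnik-type basic lemma}\label{sec:linnik}

We drop the index $i$ and put $M=\theta^n$, so that $\sqrt D\leq M<\theta\sqrt D$.
Let $t$ be Haar random in $\T(\Q)\backslash\T(\A)$, and put $L_j=tga^jL$.

\subsection{The orthogonal complement}

\begin{lemma}\label{lem:binary}
Let $P$ be a positive definite binary lattice with an integer-valued form of bounded content and determinant $d\to\infty$.
Let $t$ be Haar random in the adelic quotient of its spin group.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The lattice $tP$ lies in any given isometry class with probability at most $d^{-1/2+o(1)}$.
\item For $0<m\leq d^{O(1)}$, the expected number of representations of $m$ by $tP$ is at most $d^{-1/2+o(1)}\gcd(m,d)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to scaling, $P$ is an invertible ideal of an imaginary quadratic order $\mathcal O$ with $|\disc\mathcal O|\asymp d$.
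The spin group is the norm one torus, and $t$ acts as multiplication by $t^2$.
So the class of $tP$ is uniformly distributed on a coset of a subgroup of $\Pic(\mathcal O)$.
Taking $t=z/\bar z$ for an id\`ele $z$ shows that this subgroup contains all fourth powers, so its index is at most $|\Pic(\mathcal O)[2]|^2$.
By genus theory $|\Pic(\mathcal O)[2]|\leq d^{o(1)}$.
By Siegel's theorem \cite{Siegel} and the class number formula for orders, $|\Pic(\mathcal O)|\geq d^{1/2-o(1)}$.
This proves (a).

Up to automorphs, the primitive representations of $m'$ by all classes of determinant $d$ correspond to the solutions $b\bmod 2m'$ of $b^2\equiv-d\pmod{4m'}$.
Modulo a prime power $r$, this congruence has at most $4\gcd(r,d)^{1/2}$ solutions.
Summing over $m'=m/f^2$, all classes together represent $m$ in at most $d^{o(1)}\gcd(m,d)^{1/2}$ ways.
Now (b) follows from (a).
\end{proof}

Let $\pi:V\to U$ be the orthogonal projection, and let $q^*$ be the form with Gram matrix $\adj(\sq)=D\sq^{-1}$.
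It is equivalent to $q$, hence primitive.
For $v\in V$,
\begin{equation}\label{eq:projection}
D\,Q(\pi v)=D\,Q(v)-q^*\big(\langle v,\iota e_1\rangle,\langle v,\iota e_2\rangle\big).
\end{equation}
So $DQ$ is integer-valued on $P=\pi(gL)$, with determinant $D^2\cdot\Delta/D=D\Delta$.
Let $\kappa$ be its content.
Since $\iota$ is primitive and $gL$ contains $\Delta$ times its dual, the argument of $q^*$ in \eqref{eq:projection} takes all values in $\Delta\Z^2$ as $v$ runs over $gL$.
Hence $\gcd(\kappa,D)\mid\Delta^2$.
As $\kappa\mid D\Delta$, we get $\kappa\leq\Delta^3$.
Thus Lemma~\ref{lem:binary} applies to $tP=\pi(L_0)$.

\subsection{Pairs of representations}
Let $\mathcal S\simeq\Z^3$ be the group of integral symmetric $2\times2$ matrices with even diagonal.
For $\sy\in\mathcal S$, let $\lambda_1,\lambda_2$ be the (real) eigenvalues of $\frac12\sq^{-1}\sy$, and define the integers
\[
\tau(\sy)=\tfrac12\tr(\adj(\sq)\sy)=D(\lambda_1+\lambda_2),\qquad
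R(\sy)=\tau(\sy)^2-D\det\sy=D^2(\lambda_1-\lambda_2)^2.
\]
As $q$ is primitive, $\sq$ is a primitive vector of $\mathcal S$ and $\tau(\mathcal S)\supset2\Z$.
The form $R$ descends to a positive definite form on $\mathcal S/\Z\sq$, of covolume $\asymp\sqrt D$.
To see this, equip $\mathcal S$ with the fixed ternary form $\det$, which takes the value $D$ at $\sq$.
The projection of $\mathcal S$ to $\sq^\perp$ then has determinant $\asymp1/D$, and $R$ is $-D$ times the form on that projection.

Let $\iota'$ be any representation of $q$ by $L_0\cap L_n$, primitive or not. Put
\[
\sx=(\langle\iota e_j,\iota'e_k\rangle)_{j,k},\qquad\sy=\sx+\sx^{\top},\qquad\phi=\sq^{-1}\sx,\qquad\phi^*=\sq^{-1}\sx^{\top}.
\]
Then $\iota'=\iota\phi+\pi\iota'$, and $\phi^*$ is the adjoint of $\phi$ with respect to $q$.
By \eqref{eq:aligned}, $(L_0\cap L_n)_p$ is the orthogonal sum of $\iota(\Z_p^2)$ and a plane with the form $Mxy$.
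Therefore $\phi^*\phi\equiv1$ and $\det\phi\equiv\pm1\pmod M$.

In particular, each $\iota'$ induces an isometry from $(\mathbb F_p^2,q)$ onto the quotient of $(L_0\cap L_n)\otimes\mathbb F_p$ by its radical.
These isometries fall into two \emph{orientations}, and $\iota'$ has the orientation of $\iota$ exactly when $\det\phi\equiv1\pmod M$.

\begin{lemma}\label{lem:constraints}
If $\iota'$ has the orientation of $\iota$, then
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|\det\sx|\leq D$, $|\tau(\sy)|\leq2D$ and $R(\sy)\leq4D^2$;
\item $\det\sx\equiv D\pmod M$ and $\sy\in\Z\sq+M\mathcal S$;
\item $(D-\det\sx)^2-\Delta x_0^2=R(\sy)$ for some $x_0\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\phi$ has operator norm at most $1$ and $\sq^{-1}\sy=\phi+\phi^*$.
For (ii), $\det\phi\equiv1$ gives $\phi+\phi^*\equiv\phi+\phi^{-1}\equiv\tr\phi\pmod M$.
For (iii), let $x_0$ be the determinant of $\iota e_1,\iota e_2,\iota'e_1,\iota'e_2$ in a basis of $L_0$.
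Their Gram determinant is
\[
\Delta x_0^2=D^2\det(1-\phi^*\phi)=D^2\big(1-\tr(\phi^*\phi)+(\det\phi)^2\big).
\]
Writing $\phi$ in an orthonormal basis, one finds
\begin{equation}\label{eq:R}
R(\sy)=D^2\big(\tr(\phi^*\phi)-2\det\phi\big)=\tr\big(\adj(\sq)\,\sx^{\top}\adj(\sq)\,\sx\big)-2D\det\sx .
\end{equation}
Adding the two identities gives (iii).
\end{proof}

\begin{lemma}\label{lem:count}
Summed over the integral matrices $\sx$ satisfying \textnormal{(i)--(iii)},
\[
\sum_{\sx}\gcd(D,R(\sy))^{1/2}\leq D^{1/2+o(1)}.
\]
\end{lemma}

\begin{proof}
The matrix $\sx$ is determined by $\sy$ and $y=\sx_{12}-\sx_{21}$, and $y^2=4\det\sx-\det\sy$.

Suppose $R(\sy)=0$. Then $\sy=\lambda\sq$ with $\lambda\in\{0,\pm1,\pm2\}$.
By (i) and (ii), $y^2$ is at most $(4-\lambda^2)D$ and congruent to it modulo $M$.
If $\lambda=\pm2$, then $y=0$.
Otherwise $p^2\nmid(4-\lambda^2)D$, so $y$ lies in at most two classes modulo $M$, and $|y|\leq2M$.
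These $O(1)$ matrices contribute $O(\sqrt D)$.

Suppose $R(\sy)\neq0$.
By the divisor bound in $\Q(\sqrt\Delta)$, with $O(\log D)$ choices of a unit, (iii) leaves $D^{o(1)}$ values of $\det\sx$ for each $\sy$.
So it suffices to show, for each $c\mid D$, that only $O(\sqrt{D/c})$ of these $\sy$ satisfy $c\mid R(\sy)$.

Write $\sy=\lambda\sq+M\sy'$. Then $0<R(\sy')=R(\sy)/M^2\leq4D$.
The class of $\sy'$ in $\mathcal S/\Z\sq$ leaves at most five choices of $\sy$, because $|\tau(\sy)|\leq2D$ and $\tau(\sq)=D$.
As $p\nmid D$, the condition $c\mid R(\sy)$ is equivalent to $c\mid R(\sy')$, that is, to $c\mid\tau(\sy')^2$.
It defines a sublattice of $\mathcal S/\Z\sq$ of index at least $\sqrt c/2$.
For the norm $\sqrt R$, this sublattice has covolume $\gg\sqrt{cD}$ and no non-zero vector shorter than $\sqrt c$.
The number of its non-zero vectors with $R\leq4D$ is therefore
\[
\ll\frac D{\sqrt{cD}}+\frac{\sqrt D}{\sqrt c}\ll\sqrt{D/c}.\qedhere
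\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linnik}]
Let $Z$ be the number of representations $\iota'$ of $q$ by $L_0\cap L_n$ with the orientation of $\iota$.
We claim that $\E Z\leq D^{o(1)}$.

By \eqref{eq:projection}, the form $\psi(z)=DQ(\pi\iota'z)=Dq(z)-q^*(\sx z)$ depends only on $\sx$.
If $\psi=0$, then $\iota'$ differs from $\iota$ by an automorph of $q$, which gives at most $12$ choices.
Otherwise let $c$ be the greatest common divisor of $D$ and the content of $\psi$.
It divides the Gram matrix $\sx^{\top}\adj(\sq)\sx$ of $q^*(\sx z)$, so $c\mid R(\sy)$ by \eqref{eq:R}.
By the Chinese remainder theorem there is $z\in\Z^2$, depending only on $\sx$, with $0<\psi(z)\leq D^{O(1)}$ and $\gcd(\psi(z),D)=c$.
The vector $\pi\iota'z$ represents $\psi(z)$ in $tP$, and together with $\sx$ it determines $\iota'$ up to a reflection of $U$.
By Lemma~\ref{lem:binary}(b), the matrix $\sx$ contributes at most $D^{-1/2+o(1)}\gcd(D,R(\sy))^{1/2}$ to $\E Z$.
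Lemma~\ref{lem:count} now gives the claim.

Let $\xi$ be the $\G(\Q)$-orbit of $(L_0,\dots,L_n,\iota)$.
Define $\zeta$ in the same way, but remembering only the orientation of $\iota$.
Since $\xi$ determines the class of $tP$, Lemma~\ref{lem:binary}(a) gives $H(\xi)\geq(\frac12-o(1))\log D$.
Given $\sigma_n$ there are at most two values of $\zeta$, and given $\zeta$ there are at most $Z$ values of $\xi$.
Hence
\[
H(\xi)\leq H(\sigma_n)+\log2+\E\log Z\leq H(\sigma_n)+o(\log D).
\]
As $n\log\theta=\frac12\log D+O(1)$, the proposition follows.
\end{proof}

\subsection{Reducible case}\label{sec:reducible}
Lemma~\ref{lem:marginals} is essentially Linnik's theorem; see \cite{Wieser} and \cite[\S4]{KWY}.
We include a proof, since the argument just given applies with a single inner product in place of $\sx$.

\begin{proof}[Proof of Lemma~\ref{lem:marginals}]
By symmetry we consider $\G_1$.
It is the spin group of the space of pure quaternions with the norm $\Nr$.
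For a lattice $L'\subset V$, let $L'^\flat$ be the integral ternary lattice of pure quaternions $u$ with $uL'\subset L'$.
The lattice $(gL)^\flat$ depends only on the first component of $g$, and its determinant $\Delta^\flat$ is independent of $g$.
The torus $\T$ projects isomorphically onto the stabilizer in $\G_1$ of a primitive vector $u\in(gL)^\flat$.
Put $D^\flat=4\Nr(u)$.

Left multiplication by $u$ is skew-adjoint and commutes with $\T$, so it preserves $W\cap gL=\iota(\Z^2)$.
Its matrix there is $\lambda\adj(\sq)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for some $\lambda\neq0$, and $2\lambda\in\Z$ because $q$ is primitive.
Taking determinants gives $D^\flat=4\lambda^2D\geq D$, so $D^\flat\to\infty$.

Let $\pi$ now be the projection to $u^\perp$. In place of \eqref{eq:projection} we have
\[
D^\flat\Nr(\pi v)=D^\flat\Nr(v)-\langle v,u\rangle^2.
\]
As before, $P=\pi((gL)^\flat)$ with the form $D^\flat\Nr$ has bounded content. Its determinant is $2D^\flat\Delta^\flat$.
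Let $M=\theta^n$ be the least power of $\theta$ with $M\geq\sqrt{D^\flat}$.
We may identify $L_p^\flat$ with $\mathfrak{sl}_2(\Z_p)$ so that $a$ acts as conjugation by $\diag(p,p^{-1})$.
Then $g_p^{-1}u$ is a unit multiple of $\diag(1,-1)$.
Hence $p\nmid D^\flat$, and $\Nr\circ\,\pi$ is divisible by $M$ on $(L_0^\flat\cap L_n^\flat)_p$.

Let $Z$ count the vectors $u'\in L_0^\flat\cap L_n^\flat$ with $\Nr(u')=\Nr(u)$.
Any such $u'\neq\pm u$ is determined by $b=\langle u,u'\rangle$ and by a representation of $m=(D^\flat/2)^2-b^2>0$ in $tP$.
Here $b\equiv\pm D^\flat/2\pmod M$ and $\gcd(m,D^\flat)=\gcd(b^2,D^\flat)$.
For $c\mid D^\flat$, the number of these $b$ with $c\mid b^2$ is $\ll1+D^\flat/(M\sqrt c)\ll\sqrt{D^\flat/c}$.
So Lemma~\ref{lem:binary}(b) gives $\E Z\leq(D^\flat)^{o(1)}$.

The last paragraph of the proof of Proposition~\ref{prop:linnik} and the proof of Corollary~\ref{cor:entropy} now apply to the paths $(L_0^\flat,\dots,L_n^\flat)$, with $u$ in place of $\iota$ and without orientations.
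They show that the first marginal of $\mu$ has entropy at least $\log\theta$.
By Theorem~\ref{thm:EL}(a), each of its ergodic components has entropy zero or is the Haar measure, whose entropy is $\log\theta$.
So almost every component is the Haar measure.
\end{proof}

\section{Isolating the intermediate orbits}\label{sec:isolation}

Fix $N$; implied constants may now depend on it.
Call $v$ \emph{short} if $0<Q(v)\leq N$.
Every lattice $gL$ has $O(1)$ short vectors.
Let $k$ be a perfect square, large in terms of $N,Q,p_1,p_2$. Implied constants do not depend on $k$.

\subsection{Counting paths}

\begin{lemma}\label{lem:paths}
Consider the paths $(L_0,\dots,L_\ell)$ starting at a given lattice $L_0$.
Let $v\in L_0$ be primitive with $|Q(v)|_p\geq1/N$, and let $v'\in L_0\setminus\Q v$.
Let $I$ be the index of $\Z_pv+\Z_pv'$ in its saturation in $(L_0)_p$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
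\item There are at most $2\theta^{2\ell}$ paths.
\item There are $O(\theta^\ell)$ paths with $v\in L_\ell$.
\item There are $O(I^2\theta^{\ell/2})$ paths with $v,v'\in L_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L_j=ga^jL$ and $e=g_pe_p^-$, then
\[
(L_0\cap L_j)_p=\{y\in(L_0)_p:\theta^j\mid\langle y,e\rangle\},\qquad(L_j)_p=(L_0\cap L_j)_p+\Z_p\theta^{-j}e .
\]
If $z\in(L_0)_p$ and $e+\theta^jz$ is isotropic, then $\theta^j\mid\langle z,e\rangle$, so this vector gives the same $L_j$ as $e$.
Put $r=2\ell$.
The path is thus determined by the point $e$ of the smooth projective quadric $Q=0$ over $\Z/p^r\Z$.
The quadric has at most $(p+1)^2\leq2p^2$ points modulo $p$, and each point has $p^2$ lifts at each further level.
This proves (a).

Let $p^c\leq N$ be the exact power of $p$ dividing $Q(v)$.
In (b), $e$ lies modulo $p^r$ in the ternary lattice $v^\perp$, whose determinant has valuation $c$.
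Diagonalize the form on it.
Some coordinate of $e$ is a unit, and the other two determine it up to $2p^c$ choices.
This gives $O(p^{2r})$ vectors and $O(p^r)$ projective points.

In (c), write $I=p^j$. By (a) we may assume $j<r$.
Let $\Pi$ be the saturation. Then $e$ lies in the binary lattice $\Pi^\perp$ modulo $p^{r-j}$.
The content of $\Pi^\perp$ divides $p^c$: if $Q$ vanishes on $\Pi^\perp$ modulo $p^s$, then $\Pi^\perp\equiv\Pi\pmod{p^s}$, and so $p^s\mid Q(v)$.
After diagonalizing and dividing by the content, the equation for $e$ has the shape $y^2\equiv d\pmod{p^s}$ with $s\leq r$, and this has at most $2p^{s/2}$ solutions.
So there are $O(p^{r/2})$ points modulo $p^{r-j}$, each with $I^2$ lifts to the quadric modulo $p^r$.
\end{proof}

We combine such counts through Kraft's inequality.
A \emph{weight} is a function $w\geq0$ on paths of positive length whose sum over the paths starting at any given lattice is at most $1$.
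Let $\tilde w(\sigma)$ be the largest value of $\prod w(\text{piece})$ over all ways of cutting the path $\sigma$ into consecutive pieces.
Separating the first piece and using induction on $\ell$, we get
\begin{equation}\label{eq:kraft}
\sum_{\sigma\text{ of length }\ell\text{ starting at }L_0}\tilde w(\sigma)\leq1 .
\end{equation}

\subsection{Crowded paths}
Let $p'$ be the other prime, and put $a'=a_{p'}$ and $\theta'=p'^2$.

\begin{definition}
A path $(L_0,\dots,L_\ell)$ is \emph{crowded} if there is a vector $u$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} It is a primitive vector of every $L_j$, with $|Q(u)|_p\geq1/N$ and $Q(u)\leq N\theta'^2\theta^{\ell/20}$.
\item\label{C2} For all but at most $\ell/20$ of the indices $j\in\{1,\dots,\ell\}$, some short vector $v'\notin\Q u$ belongs to all of $L_{\max(j-k,0)},\dots,L_j$.
\end{enumerate}
\end{definition}

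\begin{lemma}\label{lem:few}
The number of crowded paths of length $\ell$ starting at a given lattice is $O(\theta^{0.87\ell})$.
\end{lemma}

\begin{proof}
Put $Y=N\theta'^2\theta^{\ell/20}$. There are $O(Y^2)$ choices of $u$; fix one.
Give each path of length one the weight $\theta^{-3}$.
Give a path of length $j\geq k$ the weight $\theta^{-0.6j}$ if both of its ends contain $u$ and a common short vector $v'\notin\Q u$, where in its first lattice $u$ is primitive and the index $I$ of $u,v'$ is less than $\theta$.
All other paths get weight zero.
By Lemma~\ref{lem:paths}(a),(c), the sum from any lattice is at most $2/\theta+O(\theta^{-k/10})\leq1$.

Cut a crowded path from right to left, starting at $j=\ell$ and stopping at $0$.
If $j$ is an exception in \ref{C2}, remove the step $[j-1,j]$.
Otherwise take $v'$ as in \ref{C2}, let $s\geq0$ be least with $v'\in L_s$, and remove $[s,j]$.
If $s>0$, then $j-s\geq k$.
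Moreover $(L_{s-1})_p$ contains $\Z_pu+\theta(L_s)_p$ but not $v'$, so $I<\theta$ in $L_s$.
The piece therefore has weight $\theta^{-0.6(j-s)}$.

There may also be one piece $[0,j_0]$ with $s=0$; put $j_0=0$ if there is none.
For this piece, the Gram determinant of $u,v'$ gives $I^2\leq4NY$, so there are $O(Y\theta^{j_0/2})$ possibilities.
The rest of the path contains at most $\ell/20$ single steps, and hence has $\tilde w\geq\theta^{-0.6(\ell-j_0)-0.12\ell}$.
By \eqref{eq:kraft}, there are at most $\theta^{0.72\ell-0.6j_0}$ possibilities for it.
Summing over $j_0$ and $u$ gives $O(Y^3\theta^{0.72\ell})=O(\theta^{0.87\ell})$.
\end{proof}

The next lemma is where the second prime and the growth of $\min(q_i)$ are used.
Put $\beta_i=1-\mu_i(E_{N,k})$.
Let $\mathcal C_i$ be the set of points $[g]$ such that $(gL,\dots,ga^\ell L)$ is crowded for some $\ell\in[k/5,n_i/2]$.

\begin{lemma}\label{lem:many}
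For every large $i$, one of the two choices of $p$ gives
\[
\mu_i(\mathcal C_i)\geq\frac{1-\beta_i}{402}-20\beta_i .
\]
\end{lemma}

\begin{proof}
Let $x\in E_{N,k}$ be a point of the packet.
Absorbing $t$ into $g$, write $x=[g]$, where $\iota$ is primitive in $gL$ and \eqref{eq:aligned} holds.
Let $v$ be a witness.
For large $i$ we have $Q(v)<\min(q_i)$, so $v\notin W$.
By \eqref{eq:projection}, $D_iQ(\pi v)$ is then a positive integer, and it is at most $D_iN$.
At either prime write
\[
g_p^{-1}v=\alpha^+e_p^++\alpha^-e_p^-+f,\qquad f\in F_p,\qquad\alpha^+\alpha^-=Q(\pi v).
\]
Both $\alpha^\pm$ are divisible by $\theta^k$, so $f$ is primitive.
Let $d$ be the largest integer with $\theta^d\mid\alpha^+$.
Then $d\geq k$ and $\theta^d\leq D_iN$.
The vector $v$ is primitive in $ga^jL$ for $0\leq j\leq d$, and does not lie in $ga^jL$ for $j>d$.
Define $d'$ likewise at $p'$.
Choose $p$ so that the set $E'$ of those $x$ having a witness with $\theta^d\geq\theta'^{d'}$ satisfies $\mu_i(E')\geq(1-\beta_i)/2$.

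Let $\mathcal B$ be the set of points $[g']$ for which there are $\ell\in[k/5,n_i/2]$ and a vector $u\notin g'a'L$ satisfying \ref{C1} for the path $(g'L,\dots,g'a^\ell L)$.
We claim that for $x\in E'$,
\begin{equation}\label{eq:shadow}
xa'^s\in\mathcal B\qquad\text{whenever }d'<s\leq d'+\lceil d'/200\rceil .
\end{equation}
Put $g'=ga'^s$ and $\ell=\lceil d/5\rceil$.
Since $k\leq d\leq2n_i+O(1)$, this $\ell$ lies in the required range.
Let $u=p'^mv$ be the multiple of $v$ that is primitive in $g'L$. Then $1\leq m\leq2(s-d')$.
At $p'$, the only component of $g'^{-1}u$ not divisible by $p'$ is its $e_{p'}^+$-coordinate, so $u\notin g'a'L$.
At $p$, the vector $u$ is a unit multiple of $v$, so it stays primitive along the path and $|Q(u)|_p\geq1/N$.
Finally,
\[
Q(u)\leq N\theta'^{\,2+d'/100}\leq N\theta'^2\theta^{d/100}\leq N\theta'^2\theta^{\ell/20}.
\]
This proves \eqref{eq:shadow}.
So at each point of $E'$, some forward $a'$-average of $1_{\mathcal B}$ is at least $1/201$.
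The maximal ergodic inequality gives $\mu_i(\mathcal B)\geq\mu_i(E')/201\geq(1-\beta_i)/402$.

By the same inequality for $a$, all points $[g']$ outside a set of measure at most $20\beta_i$ have the following property: for every $\ell$, at most $\ell/20$ of the points $[g'a],\dots,[g'a^\ell]$ lie outside $E_{N,k}$.
Let $[g']\in\mathcal B$ have this property.
Suppose $1\leq j\leq\ell$ and $[g'a^j]\in E_{N,k}$, with witness $v'$.
Both $u$ and $v'$ are primitive in $g'a^jL$, but only $v'$ lies in $g'a^ja'L$.
So $v'\notin\Q u$.
Thus \ref{C2} holds and $[g']\in\mathcal C_i$.
\end{proof}

\subsection{Proof of the isolation estimate}

\begin{proof}[Proof of Proposition~\ref{prop:isolation}]
Pass to a subsequence on which the prime given by Lemma~\ref{lem:many} is fixed, and write $n=n_i$.
Let $w$ be the sum of three functions on paths:
\begin{enumerate}[(1)]
\item $\theta^{-3}$ on paths of length one;
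\item $k^{-1}\theta^{-\sqrt k}$ on paths of length $\sqrt k$ whose lattices share a primitive short vector;
\item $\theta^{-0.9\ell}$ on crowded paths of length $\ell\geq k/5$.
\end{enumerate}
By Lemma~\ref{lem:paths}(a),(b) and Lemma~\ref{lem:few}, the sum of $w$ from any lattice is at most $2/\theta+O(1/k)\leq1$.
So $w$ is a weight.
It is $\G(\Q)$-invariant, and the lattices $gL$ form finitely many $\G(\Q)$-orbits.
By \eqref{eq:kraft}, the sum of $\tilde w$ over the values of $\sigma_n$ is therefore $O(1)$.
Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
H_{\mu_i}(\sigma_n)\leq-\int\log\tilde w(\sigma_n(x))\,d\mu_i(x)+O(1).
\end{equation}

Given $x$, we cut its path of length $n$ in two passes, both from left to right.
In the first pass, whenever $j<n/2$, $xa^j\in\mathcal C_i$ and the step $[j,j+1]$ is still uncovered, cut out a crowded piece starting at $j$ with length in $[k/5,n/2]$.
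The total length of these pieces is at least $\#\{0\leq j<n/2:xa^j\in\mathcal C_i\}$, and they leave at most $5n/k+1$ gaps.

In the second pass we fill the gaps.
At time $j$, use a piece of type (2) if $xa^j\in E_{N,k}$ and the piece fits, and a single step otherwise.
Single steps occur only where $xa^j\notin E_{N,k}$, or among the last $\sqrt k$ steps of a gap.
With $\varepsilon_k=(10+\log k)/\sqrt k$, it follows that
\begin{align*}
-\log_\theta\tilde w(\sigma_n(x))\leq{}&(1+\varepsilon_k)n+2\sqrt k+2\,\#\{0\leq j<n:xa^j\notin E_{N,k}\}\\
&-\tfrac1{10}\,\#\{0\leq j<n/2:xa^j\in\mathcal C_i\}.
\end{align*}

Insert this into \eqref{eq:gibbs} and compare with Proposition~\ref{prop:linnik}.
As $\mu_i$ is $a$-invariant, we get
\[
1-o(1)\leq1+\varepsilon_k+2\beta_i-\tfrac1{20}\mu_i(\mathcal C_i).
\]
By Lemma~\ref{lem:many},
\[
\frac{1-\beta_i}{402}\leq60\beta_i+20\varepsilon_k+o(1).
\]
Since $E_{N,k}$ is open and closed, $\beta_i\to1-\mu(E_{N,k})$.
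Letting $i\to\infty$ and then $k\to\infty$, we conclude that $1-\mu(E_N)\geq1/24121>2\cdot10^{-5}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:haar}, and hence of Theorems~\ref{thm:main} and~\ref{thm:main2}.

\begin{thebibliography}{99}

\bibitem{CSD} J.~W.~S. Cassels and H.~P.~F. Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A \textbf{248} (1955), 73--96.

\bibitem{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

\bibitem{ELpisa} M. Einsiedler and E. Lindenstrauss, \emph{Diagonal actions on locally homogeneous spaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. \textbf{10}, 2010, 155--241.

\bibitem{ELjoin} M. Einsiedler and E. Lindenstrauss, \emph{Joinings of higher rank torus actions on homogeneous spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 83--127.

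\bibitem{ELnonmax} M. Einsiedler and E. Lindenstrauss, \emph{Rigidity of non-maximal torus actions, unipotent quantitative recurrence, and Diophantine approximations}, arXiv:2307.04163.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. (2) \textbf{58} (2012), 249--313.

\bibitem{ELMW} M. Einsiedler, E. Lindenstrauss, A. Mohammadi and A. Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.

\bibitem{EMV} J.~S. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., Mumbai, 2013, 119--185.

\bibitem{EV} J.~S. Ellenberg and A. Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. \textbf{171} (2008), 257--279.

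\bibitem{HKK} J.~S. Hsia, Y. Kitaoka and M. Kneser, \emph{Representations of positive definite quadratic forms}, J. Reine Angew. Math. \textbf{301} (1978), 132--141.

\bibitem{Khayutin} I. Khayutin, \emph{Joint equidistribution of CM points}, Ann. of Math. (2) \textbf{189} (2019), 145--276.

\bibitem{Kim} K.-S. Kim, \emph{Mixing of ring class packets on quaternionic quotients}, arXiv:2612.43346.

\bibitem{KWY} W. Kim, A. Wieser and P. Yang, \emph{Representations of binary quadratic forms by quaternary quadratic forms}, arXiv:2604.19437.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{On sets invariant under the action of the diagonal group}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1481--1500.

\bibitem{Linnik} Yu.~V. Linnik, \emph{Ergodic properties of algebraic fields}, Springer, New York, 1968.

\bibitem{OW} D. Ornstein and B. Weiss, \emph{The Shannon--McMillan--Breiman theorem for a class of amenable groups}, Israel J. Math. \textbf{44} (1983), 53--60.

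\bibitem{Siegel} C.~L. Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

\bibitem{Wieser} A. Wieser, \emph{Linnik's problems and maximal entropy methods}, Monatsh. Math. \textbf{190} (2019), 153--208.

\end{thebibliography}

\end{document}
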